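\documentclass{article}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\caG}{\mathcal G}
\newcommand{\caK}{\mathcal K}
\newcommand{\caP}{\mathcal P}
\newcommand{\caE}{\mathcal E}
\newcommand{\caU}{\mathcal U}
\newcommand{\sS}{\mathsf S}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sP}{\mathsf P}
\newcommand{\sD}{\mathsf D}
\newcommand{\sss}{\mathsf s}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Av}{Av}

\title{The Avalanche Transition and GOE Statistics\\ in the Quantum Sun model with a large bath}
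\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Quantum Sun model a random matrix bath is coupled to $\ell$ otherwise free spins, to the $j$-th one with strength proportional to $\alpha^j$. Avalanche theory predicts that the bath thermalizes the whole chain above the critical value $\alpha=1/\sqrt2$, and for every $\alpha>0$ if the spins are placed in dimension $d\ge2$. We prove both predictions in a limit where the bath and the chain grow together. The coupling may be so weak that the bath, on its own, reaches only to distance $O(\log\ell)$. Below $1/\sqrt2$ the last spin is frozen, so the threshold is sharp. For somewhat stronger coupling we also prove that the level statistics of the thermal phase are those of the GOE. A bath of fixed size is not covered.
\end{abstract}

\section{Model and results}

\subsection{Introduction}

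Many-body localization \cite{BAA,GMP} is the failure of a disordered interacting system to thermalize. The main known threat to it is the \emph{avalanche} of De Roeck and Huveneers \cite{DRH}. A region of weak disorder acts as a finite bath. Each spin that it absorbs doubles its dimension and halves its level spacing, which helps it to absorb the next, more weakly coupled, spin. The Quantum Sun model \cite{LHD,SV} isolates this mechanism. Its predicted critical coupling is $\alpha_c=1/\sqrt2$ for a chain, and $\alpha_c=0$ in dimension $d\ge2$. The second prediction underlies the belief that many-body localization is confined to one dimension.

De Roeck and Hannani \cite{DH} proved that the model is localized for $\alpha<1/8$, and that it has Poisson statistics for small $\alpha$. They point out that nothing rigorous is known on the other side of the transition, and the recent notes \cite{Huv} likewise present the avalanche as a heuristic. The obstacle is that the heuristic treats the bath together with the absorbed spins as a new random matrix. In the ultrametric ensemble, whose phases were studied by von Soosten and Warzel \cite{vSW1,vSW2}, this is true by construction. In the Quantum Sun it has to be proved, since all spins are coupled through one and the same operator on the original bath.

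Here we prove the avalanche, with its sharp threshold, for a large and weakly coupled bath. To our knowledge this is the first rigorous result on the delocalized phase of the model.

\subsection{The model}

Let $D=2^{n_B}$. On $\mathbb C^D\otimes(\mathbb C^2)^{\otimes\ell}$ we consider
\begin{equation}\label{model}
H=H_B+\sum_{j=1}^{\ell}\big(h_jZ_j+J_jX_BX_j\big),
\end{equation}
where
\begin{enumerate}
\item $Z_j,X_j$ are the Pauli matrices of the $j$-th spin of the chain, and $X_B$ is the Pauli matrix $X$ of the first of the $n_B$ bath spins.
\item $H_B$ is $\Lambda$ times a $D\times D$ GOE matrix with off-diagonal variance $1/D$. Its limiting density of states is the semicircle law $\varrho_{sc}$, stretched to $[-2\Lambda,2\Lambda]$.
\item The fields $h_j$ are independent, uniform on $[-\frac12,\frac12]$, and independent of $H_B$.
\item The couplings $J_j$ are real numbers. The standard choice is $J_j=g\,g_j\alpha^j$ with $g_j$ uniform on $[-\frac12,\frac12]$. For $g=1$ this is the Hamiltonian of \cite{DH} with a GOE bath.
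\end{enumerate}
If the bath and the first $j$ spins did form a random matrix, the level spacing would be of order $\Lambda/(D2^j)$, and the matrix elements of the $j$-th coupling would be of order $J_j(D2^j)^{-1/2}$. The square of their ratio is the \emph{avalanche parameter}
\begin{equation}\label{Gj}
\caG_j:=2^j\,\frac{DJ_j^2}{\Lambda^2}.
\end{equation}
Avalanche theory asserts that spins are absorbed as long as $\caG_j\gg1$. Without the factor $2^j$, this would be the ordinary condition for a single spin to hybridize with the original bath.

All limits below are taken as $n_B\to\infty$, and all estimates are uniform in the parameters allowed by the following standing assumption.

\begin{assumption}\label{ass}
$1\le\ell\le n_B/100$, $\ n_B^{500}\le\Lambda\le D^{1/2}$, and for all $j$, $\ |J_j|\le1$ and $DJ_j^2/\Lambda^2\le D^{1/100}$.
\end{assumption}

\subsection{Thermalization}

Let $\psi$ run over an orthonormal eigenbasis of $H$ and put $\Av_\psi=(D2^\ell)^{-1}\sum_\psi$. Fix $\varepsilon>0$. We say that an energy $E$, or an eigenvector with that energy, is in the \emph{bulk} if $|E|\le(2-\varepsilon)\Lambda$. Since $\|H-H_B\|\le2\ell\ll\Lambda$, the bulk contains all but a fraction $O(\varepsilon)$ of the eigenvectors. Let $\rho_\psi$ be the reduced density matrix of $\psi$ on the chain.

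\begin{theorem}\label{thm:therm}
Let $k\le\ell$ and suppose that $\caG_j\ge n_B^{500}$ for all $j\le k$. With probability tending to one:
\begin{enumerate}
\item Every bulk eigenvector satisfies $\|\rho_\psi\|\le n_B^{300}\,2^{-k}$.
\item If $k=\ell\ge(\log n_B)^2$, then
\[
\Av_\psi\,\mathbf 1(\psi\text{ in the bulk})\,\big\|\rho_\psi-2^{-\ell}\,\mathrm{Id}\big\|_1\le n_B^{-1}.
\]
\end{enumerate}
\end{theorem}

By item 1, in \emph{every} bulk eigenstate the entanglement entropy between bath and chain is at least $k\log2-O(\log n_B)$. Item 2 is eigenstate thermalization for the entire chain: in most eigenstates, all observables of the $\ell$ spins take their infinite temperature values simultaneously.

\subsection{Level statistics}

For $E$ in the bulk, let
\[
\varrho:=\varrho_{sc}(E/\Lambda),\qquad \sss:=\frac{\Lambda}{D\varrho}.
\]
Thus $\sss$ is the level spacing of the bath at $E$, and $2^{-\ell}\sss$ is that of $H$. We denote the eigenvalues of $H$ by $E_i$. Let $\mathrm{Sine}_1$ be the bulk limit of the GOE eigenvalue process, with intensity one.

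\begin{theorem}\label{thm:GOE}
Suppose that $2^\ell,\Lambda,\caG_1,\dots,\caG_\ell$ are all at least $D^{c_0}$, for some fixed $c_0>0$. Then, for any sequence of bulk energies $E$, the point process
\[
\sum_i\delta_{2^\ell(E_i-E)/\sss}
\]
converges in distribution to $\mathrm{Sine}_1$, with respect to the vague topology.
\end{theorem}

\subsection{The transition}

The next result shows that the criterion $\caG_j\gg1$ is sharp up to powers of $n_B$.

\begin{theorem}\label{thm:frozen}
$\ \mathbb E\,\Av_\psi|\langle\psi,Z_\ell\psi\rangle|\ \ge\ 1-n_B^{40}\,\caG_\ell^{1/2}-o(1)$.
\end{theorem}

\begin{corollary}\label{cor}
Fix $\alpha\in(0,1)$ and let $\ell=\lfloor n_B/100\rfloor$. Let the $g_j$ be uniform on $[-\frac12,\frac12]$ and independent of each other and of everything else. Choose $g\in(0,1]$ and $\Lambda\in[n_B^{500},D^{1/2}]$ such that $\caG:=Dg^2/\Lambda^2$ satisfies $n_B^{510}\le\caG\le D^{o(1)}$. The following limits hold in probability.
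\begin{enumerate}
\item If $J_j=g\,g_j\alpha^j$ and $\alpha\ge1/\sqrt2$, then $\Av_\psi\|\rho_\psi-2^{-\ell}\,\mathrm{Id}\|_1\to0$.
\item If $J_j=g\,g_j\alpha^j$ and $\alpha<1/\sqrt2$, then $\Av_\psi|\langle\psi,Z_\ell\psi\rangle|\to1$.
\item Let $d\ge2$ and list the points $x_1,x_2,\dots$ of $\mathbb Z^d\setminus\{0\}$ by increasing norm. If $J_j=g\,g_j\alpha^{|x_j|}$, then the conclusion of item 1 holds for every $\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
With probability $1-O(1/\ell)$, all $|g_j|$ exceed $\ell^{-2}$. In items 1 and 2 we have $\caG_j=g_j^2(2\alpha^2)^j\caG$. In item 3 we have $|x_j|\le Cj^{1/d}$, so $2^j\alpha^{2|x_j|}$ is bounded below uniformly in $j$. Apply Theorems \ref{thm:therm} and \ref{thm:frozen} conditionally on the $g_j$, and let $\varepsilon\to0$.
\end{proof}

If instead $D^{c_0}\le\caG\le D^{1/100}$ and $\Lambda\ge D^{c_0}$, the same computation and Theorem \ref{thm:GOE} give GOE statistics in the situations of items 1 and 3.

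\subsection{Remarks}

\begin{enumerate}
\item The thermalization in Corollary \ref{cor} is a collective effect. Take $\caG=n_B^{510}$. Theorem \ref{thm:frozen} with $\ell=1$ shows that a spin at distance larger than $C_\alpha\log n_B$ would be frozen if it were the only spin coupled to the bath. Nevertheless all $\lfloor n_B/100\rfloor$ spins thermalize.
\item For $\alpha<1/\sqrt2$ put $\ell_*=\log\caG/\log(1/(2\alpha^2))$. Within the range of our hypotheses, a chain shorter than $\ell_*-C_\alpha\log n_B$ is thermal, and a chain longer than $\ell_*+C_\alpha\log n_B$ has a frozen last spin. This is the predicted length of the avalanche. It diverges like $(\alpha_c-\alpha)^{-1}$.
\item \emph{What is not proved.} Our bath has more spins than the chain, and $g/\Lambda$ is exponentially small in $n_B$. The conjecture for a fixed bath and $\ell\to\infty$, which is the setting of \cite{DH}, remains open. We use Assumption \ref{ass} in an essential way, to ensure that different configurations of the chain resonate with different levels of the bath. Also, Theorem \ref{thm:frozen} concerns one spin and most eigenstates. It serves to locate the threshold, and it is a weaker kind of statement than the localization proved in \cite{DH}.
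\item The numerical exponents have not been optimized.
\end{enumerate}

\subsection{Short outline of the proofs}

\subsubsection{From the Sun to the hypercube}
Near a given energy, each configuration $\sigma\in\{\pm1\}^\ell$ of the chain selects a narrow window of bath levels. These $2^\ell$ windows are disjoint, and the blocks of $X_B$ between them are close to independent Gaussian matrices. We eliminate all other bath levels by a Schur complement. The correction is \emph{not} small in norm, but after removal of an explicit shift it is small as a quadratic form, and that suffices. The outcome is a block matrix $M$ on the hypercube, whose edges in direction $j$ have variance $\varrho^2 2^{-j}\caG_j$.

\subsubsection{The avalanche as a flow}
We switch on the spins one at a time, strongest first, while the spectral parameter approaches the real axis. The squared Hilbert--Schmidt norms $T_{\sigma\tau}$ of the blocks of the resolvent then follow the Green function $\Theta$ of a random walk on the hypercube. The entries of $\Theta$ remain small if all $\caG_j$ are large, and this is where the avalanche criterion enters. The linearized equation for $T-\Theta$ is unstable only on functions that do not depend on the spins already switched on, and on those functions the Ward identity determines $T$. Matrix martingale bounds close the estimates with only polylogarithmic losses.

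Flows of this type for the resolvent go back to \cite{vSW3}. The equation for $T$ comes from random band matrices \cite{EKYY}, and its analysis along the flow, including the use of the Ward identity to control the unstable mode, follows ideas of \cite{DY,YY}; see also \cite{DYYY,SYY}. Those papers treat tori of fixed dimension or a bounded number of blocks. They do not cover a hypercube of growing dimension with exponentially many scales of variance, so we give a complete proof.

\subsubsection{Level statistics}
We trade a small part of the weakest coupling for a full GOE matrix and apply \cite{LSY}. Eigenvector equidistribution shows that the trade does not change the statistics. This strategy is taken from \cite{XYYY,YY}.

\subsection{Plan of the paper}
Section \ref{sec:pre} collects estimates on the bath and proves Theorem \ref{thm:frozen}. Section \ref{sec:red} contains the reduction to the hypercube, and Section \ref{sec:law} the local law there. Theorems \ref{thm:therm} and \ref{thm:GOE} are proved in Sections \ref{sec:therm} and \ref{sec:GOE}. Two routine lemmas are proved in the appendices.

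\subsection{Conventions}
\begin{enumerate}
\item We set
\[
L:=n_B^{10},\qquad \bar\gamma:=D^{1/100},\qquad w:=D^{1/6},
\]
and take $n_B$ large. Then $2^\ell\le\bar\gamma$, and small powers of $L$ absorb factors $\ell$, $\log D$ and constants.
\item Constants $C,c$ may depend on $\varepsilon$ and $c_0$. We write $a\prec b$ for $a\le L^Cb$.
\item \emph{With high probability} (w.h.p.) means with probability at least $1-D^{-p}$, for every fixed $p$ and large $n_B$. We take union bounds over $D^C$ such events without comment.
\item $\Sigma=\{\pm1\}^\ell$, and $\sigma^j$ is $\sigma$ with the $j$-th coordinate flipped. The norms $\|\cdot\|$, $\|\cdot\|_\HS$, $\|\cdot\|_1$ of a matrix are the operator, Hilbert--Schmidt and trace norms.
\end{enumerate}

\section{Preliminaries and proof of freezing}\label{sec:pre}

\subsection{The bath}

Write $H_B=O\,\mathrm{diag}(e_a)\,O^T$ with $e_1\le\dots\le e_D$, where $O$ is Haar orthogonal and independent of the $e_a$. By \cite[Corollary 1.5]{BMP}, for every $p$ there is $C$ such that the following holds with probability at least $1-D^{-p}$: for all $a$ with $(\log D)^2\le a\le D-(\log D)^2$, the number $e_a/\Lambda$ lies within $C(\log D)D^{-2/3}\min(a,D+1-a)^{-1/3}$ of the $a/D$-quantile of $\varrho_{sc}$. Together with the standard bound on the norm of a GOE matrix, this gives w.h.p.
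\begin{equation}\label{rigid}
\sup_y\Big|\#\{a:e_a\le\Lambda y\}-D\int_{-\infty}^y\varrho_{sc}\Big|\le L,\qquad\|H_B\|\le3\Lambda .
\end{equation}
In particular, an interval of length $y$ contains at most $yD/\Lambda+2L$ bath levels. Let $\tilde X:=O^TX_BO$. The next lemma is proved in Appendix \ref{app:haar}.

\begin{lemma}\label{lem:haar}
Fix $(e_a)$ satisfying \eqref{rigid}. Each of the following holds w.h.p.
\begin{enumerate}
\item For all real $E,E'$ and all $y\ge\Lambda/D$,
\[
\big\|(y+|H_B-E|)^{-1/2}X_B(y+|H_B-E'|)^{-1/2}\big\|\le L(\Lambda y)^{-1/2}.
\]
\item For a given real diagonal matrix $f$ and all $a,b$,
\[
\big|(\tilde Xf\tilde X)_{ab}-\delta_{ab}D^{-1}\Tr f\big|\le LD^{-1}\|f\|_\HS .
\]
\item For given disjoint index sets $I,I'$ of size at most $D^{1/5}$, we have $\|\tilde X_{II'}-\Xi\|\le LD^{-3/5}$, where $\Xi$ is a matrix with independent $N(0,1/D)$ entries, defined on an extension of the probability space.
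\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:frozen}}

Write $H=H'+hZ_\ell+JX_BX_\ell$, where $H'$ does not involve the last spin. We condition on $H'$, assuming \eqref{rigid} and item 1 of Lemma \ref{lem:haar}, and average only over $h$. We may assume $L^3\caG_\ell^{1/2}\le\frac12$, and also $J\ne0$, since for $J=0$ the last spin is almost surely polarized in every eigenstate. Put $y=|J|(D2^\ell)^{-1/2}\le1$.

Let $\phi$ be a unit eigenvector of $H'$ with eigenvalue $E$, let $\varsigma=\pm1$, and put $z=E+\ii y$. Let $p(\phi,\varsigma)$ be the spectral weight of $\phi\otimes\varsigma$, with respect to $H$, outside the interval $[E+\varsigma h-y,E+\varsigma h+y]$. Define
\[
\mathsf g(\zeta)=\big\langle\phi\otimes\varsigma,\ (H'+JX_BX_\ell-\zeta\,\mathbf 1(Z_\ell=-\varsigma)-z)^{-1}\phi\otimes\varsigma\big\rangle .
\]
For $\zeta=2\varsigma h$ the operator inverted here is $H-\varsigma h-z$. Hence $p\le2(1-y\im\mathsf g(2\varsigma h))$. The function $1-y\im\mathsf g$ is nonnegative, bounded and harmonic for $\im\zeta\ge0$. The law of $2\varsigma h$ is at most $\pi$ times the standard Cauchy law, so, as in the Lloyd model \cite{Llo},
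\[
\mathbb E\,p\le2\pi\,(1-y\im\mathsf g(\ii)),\qquad
\mathsf g(\ii)=\big\langle\phi,\big(H'-z-J^2X_B(H'-z-\ii)^{-1}X_B\big)^{-1}\phi\big\rangle .
\]
Since $\|H'-H_B\|\le2\ell$, we have $(H_B-E)^2\le2(H'-E)^2+8\ell^2$. The square root is operator monotone, so $1+|H_B-E|\le C\ell(1+|H'-E|)$. Lemma \ref{lem:haar} now gives
\[
\vartheta:=J^2\big\||H'-z|^{-1/2}X_B|H'-z-\ii|^{-1/2}\big\|^2\le\frac{C\ell^2L^2J^2}{\Lambda y}\le L^3\caG_\ell^{1/2}.
\]
By a Neumann series, $|y\,\mathsf g(\ii)-\ii|\le2\vartheta$. Therefore $\mathbb E\,p\le CL^3\caG_\ell^{1/2}$.

Call $(\phi,\varsigma)$ \emph{resonant} if $|E+\varsigma h-(E'-\varsigma h)|\le2y$ for some eigenvalue $E'$ of $H'$. Only eigenvalues with $|E'-E|\le3$ matter. By \eqref{rigid} and Weyl's inequality there are at most $C\ell D2^\ell/\Lambda$ of them. A resonance thus has probability at most $C\ell yD2^\ell/\Lambda=C\ell\caG_\ell^{1/2}$.

Let $U_\varsigma$ be the union over $\phi$ of the intervals above, and let $f=\mathbf 1_{U_+}-\mathbf 1_{U_-}$. Then $|f|\le1$, and $f=\varsigma$ on the interval of any non-resonant pair $(\phi,\varsigma)$. Consequently
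\[
\sum_\psi|\langle\psi,Z_\ell\psi\rangle|\ge\Tr f(H)Z_\ell\ge\sum_{\phi,\varsigma}\big(1-2p(\phi,\varsigma)-2\cdot\mathbf 1(\text{resonant})\big).
\]
Taking expectations proves the theorem. \qed

\section{Reduction to the hypercube}\label{sec:red}

From now on we fix bath levels satisfying \eqref{rigid}, and fields satisfying
\begin{equation}\label{sep}
|\sigma\cdot h-\tau\cdot h|\ge D^{-1/4}\qquad\text{for all }\sigma\ne\tau .
\end{equation}
Condition \eqref{sep} fails with probability at most $4^\ell D^{-1/4}=o(1)$. We also relabel the spins so that $|J_1|\ge|J_2|\ge\cdots$. This preserves a hypothesis of the form ``$\caG_j\ge\caG_*$ for all $j\le k$'', because the $j$-th largest coupling is at least $\min_{i\le j}|J_i|$.

\subsection{Windows}

Fix a bulk energy $E$ and write $\hat H:=(H-E)/\sss=H_0+W$, where $W$ is the coupling term. The operator $H_0$ is diagonal in the basis labeled by $(a,\sigma)$, with entries
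\[
\omega_{a\sigma}=(e_a+\sigma\cdot h-E)/\sss .
\]
Let $I_\sigma=\{a:|\omega_{a\sigma}|\le w\}$. Since $w\sss\le CD^{-1/3}$, \eqref{sep} shows that \emph{the sets $I_\sigma$ are pairwise disjoint}. Let $\caK_\sigma$ be the span of the vectors $(a,\sigma)$ with $a\in I_\sigma$, let $\Pi_\sigma$ be the projection on it, and put $\caK=\bigoplus_\sigma\caK_\sigma$ and $P=\sum_\sigma\Pi_\sigma$. Define
\[
\gamma_j:=\frac{J_j^2}{D\sss^2}=\varrho^22^{-j}\caG_j\le\bar\gamma,\qquad
f_\sigma:=\mathrm{diag}\Big(\frac{\mathbf 1(a\notin I_\sigma)}{\omega_{a\sigma}}\Big),\qquad
\lambda_\sigma:=\sum_j\gamma_j\Tr f_{\sigma^j}.
\]
By \eqref{rigid}, for each $\sigma$ an interval of length $y$ contains at most $Cy+2L$ of the numbers $\omega_{a\sigma}$. Hence
\begin{equation}\label{sums}
\sum_a(1+|\omega_{a\sigma}|)^{-1}\prec1,\qquad\|f_\sigma\|_\HS\prec w^{-1/2},\qquad|\lambda_\sigma|\prec\bar\gamma .
\end{equation}
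Let $A=\bigoplus_\sigma A_\sigma$ be the diagonal matrix on $\caK$ with entries $\omega_{a\sigma}-\lambda_\sigma$. Again by \eqref{rigid}, on $[-w,w]$ the counting function of the $\omega_{a\sigma}$ differs by $O(L)$ from the integral of a density $1+O(\ell/\Lambda)$. So $\dim\caK_\sigma=(2+o(1))w$, and integration by parts gives
\begin{equation}\label{initial}
\big|\Tr(A_\sigma-z)^{-1}-\ii\pi\big|\le CL\big((\im z)^{-1}+w^{-1/3}+\Lambda^{-1}\big),\qquad|z|\le5w^{2/3},\ \im z\ge1 .
\end{equation}

Let $\sS$ be a symmetric $\Sigma\times\Sigma$ matrix with nonnegative entries. A \emph{Gaussian matrix with profile $\sS$} is a real symmetric matrix $V$ on $\caK$ whose entries are centered Gaussian and independent up to symmetry, with $\mathbb EV_{xx'}^2=(1+\delta_{xx'})\sS_{\sigma\tau}$ for basis vectors $x\in\caK_\sigma$, $x'\in\caK_\tau$. For $j\le\ell$, let $\sS_j$ be the permutation matrix of $\sigma\mapsto\sigma^j$.

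\subsection{The effective Hamiltonian}

\begin{proposition}\label{prop:red}
There is a Gaussian matrix $V$ with profile $\sum_{j\le\ell}\gamma_j\sS_j$ such that $M:=A+V$ has the following properties w.h.p.
\begin{enumerate}
\item After a shift of the index, the ordered eigenvalues of $\hat H$ and of $M$ differ by at most $3D^{-1/25}$, whenever one of the two lies in $[-\frac12,\frac12]$.
\item Let $2^{-\ell}\le\eta\le1$, and let $\caP$ be the spectral projection of $M$ on $[-\eta,\eta]$, extended by zero outside $\caK$. Every unit eigenvector $\psi$ of $\hat H$ with eigenvalue in $[-\eta/2,\eta/2]$ satisfies $\|\psi-\caP\psi\|\le D^{-1/40}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} The hypercube is bipartite. Apply item 3 of Lemma \ref{lem:haar} with $I$ and $I'$ the unions of the $I_\sigma$ over even and odd configurations, respectively. Different edges of the hypercube use disjoint blocks of $\Xi$. We obtain $V$ with the stated profile and
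\begin{equation}\label{PWP}
\|PWP-V\|\prec(\bar\gamma D)^{1/2}D^{-3/5}\le w^{-1/2}.
\end{equation}
Put $R_y=(y+|H_0|)^{-1/2}$. Each of the $\ell$ terms of $W$ permutes the configurations, so item 1 of Lemma \ref{lem:haar} gives
\begin{equation}\label{form}
\|R_yWR_y\|\prec(\bar\gamma/y)^{1/2},\qquad y\ge1 .
\end{equation}

\textbf{Step 2.} Let $|u|\le1$ and $P^\perp=1-P$. On the range of $P^\perp$, \eqref{form} with $y=w$ shows that
\[
P^\perp(\hat H-u)P^\perp=|H_0|^{1/2}(\operatorname{sgn}H_0+B)|H_0|^{1/2},\qquad\|B\|\prec(\bar\gamma/w)^{1/2}.
\]
This operator is therefore invertible, and we can form the Schur complement
\[
F(u)=P(\hat H-u)P-PWP^\perp\big(P^\perp(\hat H-u)P^\perp\big)^{-1}P^\perp WP .
\]
We claim that
\begin{equation}\label{schur}
F(u)=M-u+\caE(u),\qquad\|R_1\caE(u)R_1\|\prec\bar\gamma^{3/2}w^{-1/2}.
\end{equation}
By \eqref{form}, $\||H_0|^{-1/2}P^\perp WR_1\|\prec\bar\gamma^{1/2}$. So replacing the inverse in $F(u)$ by $H_0^{-1}$ costs an error of the size allowed in \eqref{schur}. What remains is
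\[
PWP^\perp H_0^{-1}WP=\sum_{j,j'}\frac{J_jJ_{j'}}{\sss^2}\sum_{\nu\in\Sigma}(\tilde Xf_\nu\tilde X)_{I_{\nu^j}I_{\nu^{j'}}}\otimes|\nu^j\rangle\langle\nu^{j'}| .
\]
For $j\ne j'$ the two index sets are disjoint. By item 2 of Lemma \ref{lem:haar}, the entries of the block $(j,j',\nu)$ thus differ from $\delta_{jj'}\delta_{ab}\gamma_j\Tr f_\nu$ by $\prec\bar\gamma w^{-1/2}$. The main terms add up to $\sum_\sigma\lambda_\sigma\Pi_\sigma$. By \eqref{sums}, each block of the error, multiplied on both sides by $R_1$, has Hilbert--Schmidt norm $\prec\bar\gamma w^{-1/2}$. For fixed $j,j'$ the blocks have orthogonal domains and ranges. Together with \eqref{PWP}, this proves \eqref{schur}.

\textbf{Step 3.} We replace the weight $R_1$ by a function of $M$, working on $\caK$. For $y\ge y_0:=\bar\gamma^2$, the bounds \eqref{sums}, \eqref{PWP} and \eqref{form} give $\|R_y(M-H_0)R_y\|\le\frac12$. The diagonal matrix $R_y(H_0-\ii y)R_y$ has entries of modulus at least $2^{-1/2}$. It follows that $\im(M-\ii y)^{-1}\le5R_y^2$. We use the elementary bound
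\begin{equation}\label{abs}
\frac1{y_0+|x|}\le C\int_{y_0}^\infty\im\frac1{x-\ii y}\,\frac{dy}y ,
\end{equation}
valid for all real $x$ and $y_0>0$, and obtain $(y_0+|M|)^{-1}\le C(\log D)R_{y_0}^2$. Inverting this inequality,
\begin{equation}\label{weights}
R_1^{-2}\prec\bar\gamma^2N^2,\qquad N:=(1+|M|)^{1/2}.
\end{equation}
Since $\bar\gamma^{7/2}w^{-1/2}\le D^{-0.048}$, we conclude that
\begin{equation}\label{formsmall}
-\epsilon_0N^2\le\caE(u)\le\epsilon_0N^2,\qquad\epsilon_0:=D^{-1/25}.
\end{equation}

\textbf{Step 4.} The number of eigenvalues of $\hat H$ below $u$ is the number of negative eigenvalues of $F(u)$ plus that of $P^\perp(\hat H-u)P^\perp$. The latter is constant for $|u|\le1$. By \eqref{formsmall}, the former lies between the numbers of eigenvalues of $M$ below $u-3\epsilon_0$ and below $u+3\epsilon_0$. This proves item 1.

For item 2, let $\hat H\psi=u\psi$ and $\phi=P\psi$. Then $F(u)\phi=0$, so $\|N^{-1}(M-u)\phi\|\le\epsilon_0\|N\phi\|$. As $N^2\le2+|M-u|$, this implies $\|N\phi\|\le2+\epsilon_0\|N\phi\|$, and so $\|N\phi\|\le3$. On the range of $P-\caP$ we have $N^{-1}|M-u|\ge c\eta$. Hence
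\[
\|\phi-\caP\phi\|\le C\epsilon_0/\eta\le CD^{-0.03}.
\]
Finally, $P^\perp\psi=-(P^\perp(\hat H-u)P^\perp)^{-1}P^\perp W\phi$. By Step 2 and \eqref{weights}, its norm is $\prec w^{-1/2}\bar\gamma^{1/2}\|R_1^{-1}\phi\|\prec w^{-1/2}\bar\gamma^{3/2}\le D^{-0.06}$.
\end{proof}

\section{The local law on the hypercube}\label{sec:law}

\subsection{Statement}

For use in Section \ref{sec:GOE} we allow one more term in the profile. Let $\sS_{\ell+1}$ be the matrix with all entries $2^{-\ell}$. In this section $M=A+V$, where $V$ has profile $\sum_{j\le\ell+1}\gamma_j\sS_j$, with $\bar\gamma\ge\gamma_1\ge\dots\ge\gamma_\ell\ge0$ and $0\le\gamma_{\ell+1}\le1$. We write
\begin{gather*}
G=(M-z)^{-1},\qquad G_{\sigma\tau}=\Pi_\sigma G\Pi_\tau,\qquad m_\sigma=\Tr G_{\sigma\sigma},\\
T_{\sigma\tau}=\Tr(\Pi_\sigma G\Pi_\tau G^*)=\|G_{\sigma\tau}\|_\HS^2,\qquad\tilde T_{\sigma\tau}=\Tr(\Pi_\sigma G\Pi_\tau G).
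\end{gather*}
Since $G^T=G$, both $T$ and $\tilde T$ are symmetric matrices.

Call a pair $(\eta,K)$ \emph{admissible} if $\gamma_{\ell+1}\le\eta\le w^{2/3}$, $\ w^{-1/3}+\Lambda^{-1}\le K\le L^{-30}$, and
\begin{equation}\label{adm}
2^{j-1}(\gamma_j+\eta)\ge K^{-1}\quad(1\le j\le\ell),\qquad2^\ell\eta\ge K^{-1}.
\end{equation}
This is the avalanche criterion at resolution $\eta$. For $f\in\mathbb C^\Sigma$ and a $\Sigma\times\Sigma$ matrix $B$, define
\[
|f|_\eta=\min\big(K^{1/2}\|f\|_1,\ \eta^{-1/2}\|f\|_2\big),\qquad\|B\|_\eta=\sup_{f,f'}\frac{|f^TBf'|}{|f|_\eta|f'|_\eta}.
\]
In other words, $\|B\|_\eta\le1$ means three things: the entries of $B$ are at most $K$, its rows and columns have $\ell^2$-norm at most $(K/\eta)^{1/2}$, and $\|B\|\le1/\eta$. This norm is invariant under permutations of rows or columns, and it is nondecreasing in $\eta$. By Cauchy--Schwarz, for doubly stochastic $\sS$,
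\begin{equation}\label{submult}
\|B\sS B'\|_\eta\le\eta^{-1}\|B\|_\eta\|B'\|_\eta .
\end{equation}

\begin{proposition}\label{prop:law}
Let $(\eta,K)$ be admissible and $z=u+\ii\eta$ with $|u|\le w^{2/3}$. Put
\[
\kappa=L^3K,\qquad\delta=L^3K^{1/2},\qquad\epsilon=L^8K^{1/2},\qquad\Theta=\Big(\frac\eta\pi+\sum_{j\le\ell+1}\gamma_j(1-\sS_j)\Big)^{-1}.
\]
Then w.h.p., for all $\sigma,\tau$,
\begin{equation}\label{law}
\|G_{\sigma\tau}\|\le\kappa,\qquad|m_\sigma-\ii\pi|\le\delta,\qquad\|T-\Theta\|_\eta\le\epsilon,\qquad\|\tilde T\|_\eta\le\epsilon .
\end{equation}
\end{proposition}

The proof occupies Sections \ref{sec:flow}--\ref{sec:duhamel}. We will use the following standard inequality (cf.\ \cite{Tro}), which is proved in Appendix \ref{app:mart}.

\begin{lemma}\label{lem:mart}
Let $Y_t=\sum_k\int_0^tB_k\,d\beta_k$, where the $\beta_k$ are independent Brownian motions and the $B_k$ are adapted complex matrices with at most $D$ rows and columns. Suppose that $\|\sum_kB_kB_k^*\|$ and $\|\sum_kB_k^*B_k\|$ are bounded by a deterministic function $b$ of time. Then, for fixed $t$, w.h.p.\ $\|Y_t\|\le L^{1/4}(\int_0^tb)^{1/2}$.
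\end{lemma}

\subsection{The flow}\label{sec:flow}

Divide $[0,t_*]$, with $t_*=\sum_{j\le\ell+1}\gamma_j$, into consecutive \emph{stages} of lengths $\gamma_1,\dots,\gamma_{\ell+1}$. During stage $k$ we set $\sS=\sS_k$. Let $V_t$ be the Brownian matrix with $V_0=0$ whose increments have profile $\sS\,dt$. Put
\[
z_t=z+\ii\pi(t_*-t),\qquad\eta_t=\im z_t,\qquad G=(A+V_t-z_t)^{-1},
\]
and define $m_\sigma,T,\tilde T$ accordingly. At $t=t_*$ we recover the objects of the proposition. Note that $\eta_0\ge K^{-1}$ by \eqref{adm}, and that $\int dt/\eta_t\le\log D$.

For a matrix $B$ on $\caK$ we have $dV\,B\,dV=\mathcal S(B)\,dt$, where
\[
\mathcal S(B)=\sum_{\nu,\nu'}\sS_{\nu\nu'}\big(\Tr(\Pi_{\nu'}B)\,\Pi_\nu+\Pi_\nu B^T\Pi_{\nu'}\big).
\]
It\^o's formula gives
\begin{equation}\label{dG}
dG=-G\,dV\,G+G\Delta G\,dt,\qquad\Delta:=\mathcal S(G)-\ii\pi .
\end{equation}
The quadratic variation of $\Tr(Y\,dV)$ is at most $2\|Y\|_\sS^2\,dt$, where
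\[
\|Y\|_\sS^2:=\sum_{\nu,\nu'}\sS_{\nu\nu'}\|\Pi_\nu Y\Pi_{\nu'}\|_\HS^2 .
\]
Since $\sS$ is doubly stochastic,
\begin{equation}\label{Snorm}
\|Y_1Y_2\|_\sS\le\max_\nu\|\Pi_\nu Y_1\|\,\|Y_2\|_\HS,\qquad\|Y_1Y_2\|_\sS\le\|Y_1\|_\HS\max_\nu\|Y_2\Pi_\nu\| .
\end{equation}

\subsection{The random walk}

Let $\gamma_j(t)$ be the time spent in stage $j$ up to time $t$, and put
\[
\Theta_t=\Big(\frac{\eta_t}\pi+\sum_j\gamma_j(t)(1-\sS_j)\Big)^{-1}.
\]
Then $\Theta_0=\pi/\eta_0$, $\ \partial_t\Theta_t^{-1}=-\sS$, and $\partial_t\Theta_t=\Theta_t\sS\Theta_t$. Let $\sQ_k$ be the operator on $\mathbb C^\Sigma$ that averages over the first $k$ coordinates, with $\sQ_0=1$ and $\sQ_{\ell+1}=\sQ_\ell$. Let $\sP_j=\sQ_{j-1}-\sQ_j$. All these operators are convolutions on the group $\Sigma$, so they commute. The \emph{mass} of a convolution is the $\ell^1$-norm of its kernel. For $j\le\ell$, the kernel of $\sP_j$ has mass one and entries $0$ or $\pm2^{-j}$.

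Write $\Theta_t$ as the integral of its semigroup and use $\sS_j\sP_j=-\sP_j$. This gives
\begin{equation}\label{ThetaP}
\Theta_t\sP_j=\frac{\mathsf p\,\sP_j}{\eta_t/\pi+2\gamma_j(t)},\qquad\frac{\eta_t}\pi+2\gamma_j(t)\ge\frac{\eta+\gamma_j}\pi,
\end{equation}
where $\mathsf p$ is the convolution with some probability measure. The inequality holds because $\eta_t\ge\eta+\pi(\gamma_j-\gamma_j(t))$. During stage $k$, \eqref{adm} implies
\begin{equation}\label{ThetaQ}
\Theta_t\sQ_k=\frac\pi{\eta_t}\sQ_k,\qquad2^{\min(k,\ell)}\eta_t\ge K^{-1}.
\end{equation}
Since $1=\sQ_k+\sum_{j\le k}\sP_j$, the entries of $\Theta_t$ are at most $\pi(\ell+1)K$.

For $t'\le t$ with $t'$ in stage $k$, define the propagator
\[
\caU_{t',t}:=\Theta_t\Theta_{t'}^{-1}(1-\sQ_k)=(1-\sQ_k)+\sum_{j\le k}\Theta_t\sP_j\int_{t'}^t\sS .
\]
The $\gamma_j$ with $j\le\ell$ are ordered and $\gamma_{\ell+1}\le\eta$. Hence $t-t'\le\eta_{t'}\le C\ell(\eta+\gamma_j)$ for all $j\le\min(k,\ell)$. By \eqref{ThetaP},
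\begin{equation}\label{mass}
\caU_{t',t}\ \text{ has mass at most }\ 2+C\ell^2\le L .
\end{equation}

\subsection{The stopping time}

For a basis vector $x$ of $\caK$, let $G^{(x)}$ be the resolvent with row and column $x$ removed, extended by zero. Define $m^{(x)}$ and $T^{(x)}$ from it as before. Let $\mathfrak t\le t_*$ be the largest time up to which \eqref{law} holds, with $\Theta_t$ and $\eta_t$ in place of $\Theta$ and $\eta$, together with
\begin{equation}\label{minor}
T^{(x)}_{\sigma\tau}\le4LK,\qquad|G_{xx}|\le2/\eta_0\qquad\text{for all }x,\sigma,\tau .
\end{equation}
At $t=0$ we have $G=(A-z_0)^{-1}$, so $\|G\|\le1/\eta_0\le K$. By \eqref{initial}, $|m_\sigma-\ii\pi|\le CLK$. The matrices $T$ and $\tilde T$ are diagonal, with $T_{\sigma\sigma}=\im m_\sigma/\eta_0$ and, by Cauchy's estimate, $|\tilde T_{\sigma\sigma}|\le CLK/\eta_0$. So all the conditions hold initially, with room to spare.

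Fix a grid of times with mesh $D^{-C}$, for a large $C$. We will show that w.h.p., at each grid time $t\le\mathfrak t$, all the bounds in \eqref{law} and \eqref{minor} improve by a factor $3/4$. The quantities involved are Lipschitz in $(V_t,z_t)$, and w.h.p.\ $V_t$ is H\"older continuous, in both cases with constants polynomial in $D$. It then follows that $\mathfrak t=t_*$, which proves the proposition. Stochastic integrals below are stopped at $\mathfrak t$.

Up to time $\mathfrak t$ we have
\begin{equation}\label{apriori}
T_{\sigma\tau}\le LK,\qquad\|\Delta\|\le\delta+\kappa\le2\delta .
\end{equation}
For $f\in\mathbb C^\Sigma$ we write $F=\sum_\sigma f_\sigma\Pi_\sigma$. The Ward identity $GG^*=G^*G=\im G/\eta_t$ gives
\begin{equation}\label{ward}
\|\Pi_\sigma G\|^2\le\kappa/\eta_t,\qquad\|FG\|_\HS^2\le4\|f\|_2^2/\eta_t,\qquad\|G\|\le1/\eta_t .
\end{equation}
The same bounds hold for $G^*$, and with the factors in the opposite order.

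\subsection{The blocks and their traces}

\textbf{Blocks.} Consider the martingale term $\Pi_\sigma G\,dV\,G\Pi_\tau$ in \eqref{dG}. One of its two matrix variances is $\Pi_\sigma G\,\mathcal S(G\Pi_\tau G^*)\,G^*\Pi_\sigma$, and the other is analogous. Since $\|\mathcal S(G\Pi_\tau G^*)\|\le2\max_\nu T_{\nu\tau}$, both have norm at most $2LK\kappa/\eta_t$. The drift has norm at most $2\delta\kappa/\eta_t$. By Lemma \ref{lem:mart},
\[
\|G_{\sigma\tau}\|\le K+L(K\kappa)^{1/2}+2\delta\kappa\log D\le\kappa/2 .
\]

\textbf{Traces.} For $m_\sigma$ we use Schur's formula instead of the flow. Let $x\in\caK_\sigma$, and let $v$ be the $x$-th column of $V_t$ with its diagonal entry set to zero. It is independent of $G^{(x)}$. Its entries in $\caK_\nu$ have variance $\Gamma_{\sigma\nu}:=\int_0^t\sS_{\sigma\nu}$, and $\sum_\nu\Gamma_{\sigma\nu}=t\le\eta_0$. With $\tilde v=x-G^{(x)}v$ we have
\begin{equation}\label{cavity}
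G_{xx}^{-1}=A_{xx}+(V_t)_{xx}-z_t-v^TG^{(x)}v,\qquad G=G^{(x)}+G_{xx}\,\tilde v\,\tilde v^T .
\end{equation}
By the Hanson--Wright inequality \cite{Ver}, w.h.p.\ at all grid times,
\[
\Big|v^TG^{(x)}v-\sum_\nu\Gamma_{\sigma\nu}m^{(x)}_\nu\Big|\le\eta_0\big(L\max T^{(x)}\big)^{1/2},\qquad\|\Pi_\nu G^{(x)}v\|^2\le L\eta_0\max T^{(x)} .
\]
Also $|(V_t)_{xx}|\le L(2^{-\ell}\eta)^{1/2}\le L\eta_0K^{1/2}$.

For $t\le\mathfrak t$, \eqref{minor} now gives $|G_{xx}|\,\|\Pi_\nu\tilde v\|^2\le4/\eta_0+16L^2K\le L^3K$. So each block of $G-G^{(x)}$ has trace norm at most $L^3K$. With \eqref{apriori}, this yields $T^{(x)}_{\sigma\tau}\le3LK$ and $|m^{(x)}_\nu-m_\nu|\le L^3K$. Since $z_t+\ii\pi t=z_0$, the first identity in \eqref{cavity} becomes
\[
G_{xx}^{-1}=A_{xx}-z_0-\zeta_\sigma+O(\eta_0L^2K^{1/2}),\qquad\zeta_\sigma:=\sum_\nu\Gamma_{\sigma\nu}(m_\nu-\ii\pi).
\]
Here $|\zeta_\sigma|\le\delta\eta_0$. In particular $|G_{xx}|\le1.1/\eta_0$, so \eqref{minor} has improved. The number $\zeta_\sigma$ does not depend on $x$, and $\sum_{x\in\caK_\sigma}\eta_0|A_{xx}-z_0|^{-2}\le4$. We sum over $x$ and apply \eqref{initial} at the point $z_0+\zeta_\sigma$, to get
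\[
m_\sigma=\Tr(A_\sigma-z_0-\zeta_\sigma)^{-1}+O(L^2K^{1/2})=\ii\pi+O(L^2K^{1/2}).
\]
This improves the bound on $m_\sigma$.

\subsection{The equation for $T$}

Let $G^\sharp=G^*$ and $\Delta^\sharp=\Delta^*$ when we treat $T$, and $G^\sharp=G$ and $\Delta^\sharp=\Delta$ when we treat $\tilde T$. Applying \eqref{dG} to $f^TTf'=\Tr(FGF'G^\sharp)$ gives
\begin{equation}\label{dT}
dT=T\sS T\,dt+\mathcal R\,dt+d\mathcal N,
\end{equation}
and the same equation for $\tilde T$, with
\begin{align*}
f^T\mathcal Rf'&=\Tr(\Delta\,GF'G^\sharp FG)+\Tr(\Delta^\sharp G^\sharp FGF'G^\sharp)+\sum_{\nu,\nu'}\sS_{\nu\nu'}\Tr\big(\Pi_\nu(GF'G^\sharp)^T\Pi_{\nu'}G^\sharp FG\big),\\
f^Td\mathcal Nf'&=-\Tr\big(dV\,(GF'G^\sharp FG+G^\sharp FGF'G^\sharp)\big).
\end{align*}

\begin{lemma}\label{lem:chains}
Let $t\le\mathfrak t$ and write $|f|=|f|_{\eta_t}$. The following bounds hold. They also hold with any of the factors $G$ replaced by $G^*$, and with the order of the factors reversed.
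\begin{align}
\|GFG\|_\HS&\le2L^{3/2}|f|/\eta_t,\label{E1}\\
\|GFG\|_\sS&\le2L^3(K/\eta_t)^{1/2}|f|,\label{E2}\\
\|GF'GFG\|_1&\le4L^2|f||f'|/\eta_t,\label{E3}\\
\|G\Pi_\tau G\Pi_\sigma G\|_\sS^2\le L^{10}K^4/\eta_t,&\qquad\sum_\tau\|G\Pi_\tau GFG\|_\sS^2\le4L^9K^2|f|^2/\eta_t^2.\label{E4}
\end{align}
\end{lemma}

\begin{proof}
We treat separately the two expressions in the minimum that defines $|f|$. For the $\ell^1$-norm it suffices, by linearity, to take $F=\Pi_\sigma$. All factors below are estimated by \eqref{law}, \eqref{apriori} and \eqref{ward}.

For \eqref{E1}, use $\|G\Pi_\sigma\|\|\Pi_\sigma G\|_\HS$ in the first case and $\|G\|\|FG\|_\HS$ in the second. For \eqref{E2}, use \eqref{Snorm}, which gives $\kappa\|\Pi_\sigma G\|_\HS$ and $(\kappa/\eta_t)^{1/2}\|FG\|_\HS$, respectively.

For \eqref{E3}, if $f'$ is measured in $\ell^2$ we use $\|GF'\|_\HS\|GFG\|_\HS$ and \eqref{E1}, and similarly if $f$ is. Otherwise we use $\|G\Pi_\tau\|\|G_{\tau\sigma}\|_\HS\|\Pi_\sigma G\|_\HS\le2L^2K/\eta_t$.

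Finally, \eqref{Snorm} gives $\|G\Pi_\tau GFG\|_\sS\le\kappa\|\Pi_\tau GFG\|_\HS$. For $F=\Pi_\sigma$ this is at most $\kappa(LK)^{1/2}(\kappa/\eta_t)^{1/2}$. For general $F$ we square, sum over $\tau$ and use \eqref{E1}.
\end{proof}

By \eqref{E2} and \eqref{E3},
\begin{equation}\label{Rbound}
\|\mathcal R\|_{\eta_t}\le C(L^2\delta+L^6K)/\eta_t\le CL^5K^{1/2}/\eta_t .
\end{equation}
Next we apply Lemma \ref{lem:mart} to the entries of $\mathcal N$, to its rows, and to the whole matrix, which is symmetric. By \eqref{E4}, we may take for $b$ the functions
\[
CL^{10}K^4\eta_t^{-1},\qquad CL^9K^3\eta_t^{-2},\qquad CL^9K^2\eta_t^{-3},
\]
respectively. Hence $\|\mathcal N_t\|_{\eta_t}\le L^6K$ w.h.p. By \eqref{mass}, $\caU B\,\caU$ is a linear combination of row and column permutations of $B$, with coefficients of total size at most $L^2$. The square roots of the variances in Lemma \ref{lem:mart} are seminorms of $(B_k)_k$. So the same argument gives, w.h.p.\ for each grid time $t$,
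\begin{equation}\label{Nbound}
\Big\|\int_0^t\caU_{t',t}\,d\mathcal N_{t'}\,\caU_{t',t}\Big\|_{\eta_t}\le L^8K .
\end{equation}

\subsection{Conclusion of the proof of Proposition \ref{prop:law}}\label{sec:duhamel}

For $\tilde T$ we simply integrate \eqref{dT}. By \eqref{submult} and \eqref{Rbound},
\[
\|\tilde T\|_{\eta_t}\le CLK+C(\epsilon^2+L^5K^{1/2})\log D+L^6K\le\epsilon/2 .
\]
The difference $\sD=T-\Theta_t$ satisfies
\[
d\sD=(\Theta_t\sS\sD+\sD\sS\Theta_t)\,dt+(\sD\sS\sD+\mathcal R)\,dt+d\mathcal N .
\]
During stage $k$, the matrix $A+V_t$ does not connect configurations that differ in a coordinate beyond the $k$-th, and therefore neither does $T$. The row sums of $T$ are $\im m_\sigma/\eta_t$, by the Ward identity. With \eqref{ThetaQ} we get
\begin{equation}\label{zeromode}
\sD\sQ_k=\eta_t^{-1}\mathrm{diag}(\im m_\sigma-\pi)\,\sQ_k,\qquad\text{and so}\qquad\|\sD\sQ_k\|_{\eta_t}\le\delta .
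\end{equation}
During stage $k$, define $\sD^\perp=(1-\sQ_k)\sD(1-\sQ_k)$. Since $\sD$ is symmetric, \eqref{zeromode} gives $\|\sD-\sD^\perp\|_{\eta_t}\le3\delta$.

At the starting time $t_k$ of stage $k$, the process $\sD^\perp$ makes a jump $\mathsf J_k$. At that instant \eqref{zeromode} holds for both $k-1$ and $k$, so $\|\mathsf J_k\|_{\eta_{t_k}}\le6\delta$. Moreover $\mathsf J_k=(1-\sQ_k)\mathsf J_k(1-\sQ_k)$. We start from $\sD^\perp=0$, since $\sQ_0=1$. Duhamel's formula gives, for $t$ in stage $k$,
\[
\sD^\perp_t=\sum_{j\le k}\caU_{t_j,t}\,\mathsf J_j\,\caU_{t_j,t}+\int_0^t\caU_{t',t}\big((\sD\sS\sD+\mathcal R)\,dt'+d\mathcal N_{t'}\big)\,\caU_{t',t},
\]
where $t_j$ is regarded as a time in stage $j$. By \eqref{submult}, \eqref{mass}, \eqref{Rbound} and \eqref{Nbound},
\[
\|\sD_t\|_{\eta_t}\le3\delta+CL^2\big(\ell\delta+(\epsilon^2+L^5K^{1/2})\log D\big)+L^8K\le\epsilon/2 .
\]
In the last step we used $\epsilon\le L^{-7}$. All the bounds have now been improved. \qed

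\subsection{Consequences}

\begin{corollary}\label{cor:law}
Let $(\eta,K)$ be admissible. Then w.h.p., for all $\sigma$ and all $|u|\le w^{2/3}$:
\begin{enumerate}
\item $\im m_\sigma(u+\ii y)\asymp\min(1,w/y)$ for all $y\ge\eta$, and $m_\sigma(u+\ii y)=\ii\pi+o(1)$ if also $y\le w^{2/3}$.
\item $\Tr\Pi_\sigma|G(u+\ii\eta)|\le L$ and $\|\Pi_\sigma|G(u+\ii\eta)|\Pi_\sigma\|\le L^4K$.
\item The spectral projection $\caP$ of $M$ on $[-\eta,\eta]$ satisfies $\Tr\caP\le C2^\ell\eta$ and $\|\Pi_\sigma\caP\|^2\le2L^3K\eta$.
\item If $\eta=q2^{-\ell}$, $K=1/q$, and $2^j\gamma_j\ge q^{3/2}$ for all $j\le\ell$, then
\[
4^\ell\,\|\caP(\Pi_\sigma-2^{-\ell})\caP\|_\HS^2\le L^9q^{1/2}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The pair $(y,K)$ is admissible for $\eta\le y\le w^{2/3}$. A fine grid in $z$ therefore makes Proposition \ref{prop:law} uniform in this range, at the price of a factor $2$. For $y\ge w^{2/3}$ we use that $\|V\|\prec(\bar\gamma w)^{1/2}$ w.h.p., so that $\|V\|\le y/2$. Then $\im G=yGG^*$ is comparable, as an operator, to $\im(A-u-\ii y)^{-1}$. This proves item 1.

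Item 2 follows from \eqref{abs}, item 1 and $\|\Pi_\sigma\im G\,\Pi_\sigma\|\le\min(2\kappa,1/y)$. Item 3 follows from $\caP\le2\eta\im G(\ii\eta)$.

For item 4, let $f$ be the function on $\Sigma$ with $F=\Pi_\sigma-2^{-\ell}$. Then, at $z=\ii\eta$,
\[
\|\caP F\caP\|_\HS^2\le4\eta^2\Tr(F\im G\,F\im G)=2\eta^2f^T(T-\re\tilde T)f .
\]
We have $|f|_\eta^2\le4K$. By \eqref{ThetaP}, $f^T\Theta f=\sum_j(\Theta\sP_j)_{\sigma\sigma}\le\sum_j(2^j\gamma_j)^{-1}\le\ell q^{-3/2}$. So the right-hand side is at most $2\eta^2(\ell+8L^8)q^{-3/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:therm}}\label{sec:therm}

Let $q=L^{30}=n_B^{300}$, $K=1/q$ and $\eta=q2^{-k}$. We may assume $\eta\le1$. Indeed, otherwise item 1 is trivial, and in item 2 this inequality follows from $\ell\ge(\log n_B)^2$. The pair $(\eta,K)$ is admissible with $\gamma_{\ell+1}=0$. To see this, note that $2^j\gamma_j=\varrho^2\caG_j\ge cL^{50}\ge q^{3/2}$ for $j\le k$, while $2^{j-1}\eta\ge q$ for $j>k$.

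Cover the bulk by a grid of at most $5D/\eta$ energies $E$, with mesh $\eta\Lambda/D\le\eta\sss$. W.h.p., Proposition \ref{prop:red} and Corollary \ref{cor:law} hold at all of them. Assign each bulk eigenvector $\psi$ to the nearest grid point. For the corresponding $M$ and $\caP$ we have $\|\psi-\caP\psi\|\le D^{-1/40}$.

Because the sets $I_\sigma$ are disjoint, the reduced density matrix of any vector in $\caK$ is diagonal in the configuration basis. Hence
\begin{equation}\label{rho}
\big\|\rho_\psi-\mathrm{diag}\big(\|\Pi_\sigma\caP\psi\|^2\big)\big\|_1\le2D^{-1/40}.
\end{equation}
By item 3 of Corollary \ref{cor:law}, $\|\rho_\psi\|\le2L^32^{-k}+2D^{-1/40}\le L^42^{-k}$. This proves item 1.

Now let $k=\ell$. By \eqref{rho} and Cauchy--Schwarz,
\[
\|\rho_\psi-2^{-\ell}\,\mathrm{Id}\|_1^2\le2^{\ell+1}\sum_\sigma|\langle\psi,\caP(\Pi_\sigma-2^{-\ell})\caP\psi\rangle|^2+CD^{-1/20}.
\]
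The eigenvectors are orthonormal. By item 4 of Corollary \ref{cor:law}, the first term therefore sums to at most $2L^9q^{1/2}$ over those assigned to one grid point. There are at most $5D2^\ell/q$ grid points, so
\[
\Av_\psi\,\mathbf 1(\psi\text{ in the bulk})\,\|\rho_\psi-2^{-\ell}\,\mathrm{Id}\|_1^2\le CL^9q^{-1/2}+CD^{-1/20}\le CL^{-6}.
\]
Item 2 follows. \qed

\section{Proof of Theorem \ref{thm:GOE}}\label{sec:GOE}

Let $q=D^{c_0/2}$, $\eta=q2^{-\ell}$ and $\theta_*=q^{1/10}2^{-\ell}$. By hypothesis, $\eta\le D^{-c_0/2}$ and $2^j\gamma_j\ge cq^2$ for all $j\le\ell$. For $0\le\theta\le\theta_*$, let $M_\theta$ be the matrix of Section \ref{sec:law} in which $\gamma_\ell$ is replaced by $\gamma_\ell-\theta$ and $\gamma_{\ell+1}=\theta$. Thus $M_0=M$. The pairs $(\eta,q^{-1})$ and $(\theta_*,q^{-1/10})$ are admissible for all these matrices.

Fix a smooth, compactly supported $\varphi\ge0$ and put
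\[
\Phi(M)=\frac1\eta\int_{-\eta/2}^{\eta/2}\exp\big(-\Tr\varphi(2^\ell(M-u))\big)\,du .
\]
Let $\Phi_\infty$ be the Laplace functional of $\mathrm{Sine}_1$ at $\varphi$.

\subsection{A matrix with a GOE component}

We use the following theorem of Landon, Sosoe and Yau \cite[Theorem 2.2]{LSY}. Let $B$ be a real symmetric $n\times n$ matrix with $\|B\|\le n^C$. Suppose that
\[
n^{-1}\im\Tr(B-u-\ii y)^{-1}\asymp1\qquad\text{for }|u|\le r,\quad y_*\le y\le10,
\]
where $n^{-1+c}\le y_*\le n^{-c}$ and $r\le n^{-c}$. Let $y_*n^c\le t\le n^{-c}r^2$, and add to $B$ a standard GOE matrix multiplied by $\sqrt t$. Then the local correlation functions of the sum at any energy $|u|\le r/2$, rescaled by the density of the free convolution of $B$ with the semicircle law of variance $t$, converge weakly to those of $\mathrm{Sine}_1$.

Write $M_{\theta_*}=M'+V'$, where $V'$ has profile $\theta_*\sS_{\ell+1}$ and is independent of $M'$. Then $V'$ is a multiple of a GOE matrix of size $n=\dim\caK\asymp2^\ell w$. The pair $(q^{1/20}2^{-\ell},q^{-1/20})$ is admissible for $M'$. By item 1 of Corollary \ref{cor:law}, the theorem applies w.h.p.\ to $B=M'/w$, with
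\[
y_*\asymp q^{1/20}/n,\qquad t\asymp q^{1/10}/n,\qquad r=w^{-1/3}.
\]
To identify the density, let $m(z)=2^{-\ell}\Tr(M'-z)^{-1}$. In this normalization the free convolution is determined by $m_{fc}(z)=m(z+\theta_*m_{fc}(z))$. We have $m=\ii\pi+o(1)$ on the disc of radius $2\theta_*$ around $u+\ii\pi\theta_*$. Rouch\'e's theorem gives $m_{fc}(u+\ii0)=\ii\pi+o(1)$, which corresponds to a mean level spacing $(1+o(1))2^{-\ell}$.

The process $\mathrm{Sine}_1$ is determined by its correlation functions, so their convergence implies convergence in distribution. This holds along any sequence of such matrices $M'$ and energies $|u|\le\eta/2$. Therefore
\begin{equation}\label{divisible}
\mathbb E\,\Phi(M_{\theta_*})\to\Phi_\infty .
\end{equation}

\subsection{Removing the GOE component}

\begin{lemma}\label{lem:comp}
$|\mathbb E\,\Phi(M_{\theta_*})-\mathbb E\,\Phi(M)|\prec q^{-1/20}$.
\end{lemma}

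\begin{proof}
By Gaussian integration by parts, $2\partial_\theta\mathbb E\,\Phi(M_\theta)$ is the difference between the expected second derivatives of $\Phi$ at $M_\theta$ in two independent Gaussian directions $U$, with profiles $\sS_{\ell+1}$ and $\sS_\ell$.

Let $\mu_a,\phi_a$ be the eigenvalues and real eigenvectors of $M_\theta$. Put $U_{ab}=\langle\phi_a,U\phi_b\rangle$ and $\varphi_u=\varphi(2^\ell(\cdot-u))$. The second derivative of $e^{-\Tr\varphi_u}$ in the direction $U$ is
\[
e^{-\Tr\varphi_u}\sum_{a,b}\Big(\varphi_u'(\mu_a)\varphi_u'(\mu_b)U_{aa}U_{bb}-\frac{\varphi_u'(\mu_a)-\varphi_u'(\mu_b)}{\mu_a-\mu_b}U_{ab}^2\Big).
\]
Both coefficients are bounded by $C4^\ell(\chi_a+\chi_b)/(1+2^\ell|\mu_a-\mu_b|)$, where $\chi_a=\mathbf 1(2^\ell|\mu_a-u|\le C)$. The average of $\chi_a$ over $u$ is at most $C/q$, and it vanishes unless $a$ belongs to $\mathcal I=\{a:|\mu_a|\le3\eta/4\}$.

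Write $\langle\phi_a,\Pi_\nu\phi_b\rangle=2^{-\ell}(\delta_{ab}+p^\nu_{ab})$, so that $\sum_\nu p^\nu_{ab}=0$. Let $\Av_\nu=2^{-\ell}\sum_\nu$ and $\nu'=\nu^\ell$. The values of $\mathbb E\,U_{ab}U_{a'b'}$ for the two profiles differ by
\[
2^{-\ell}\Av_\nu\big(p^\nu_{aa'}p^{\nu'}_{bb'}+p^\nu_{ab'}p^{\nu'}_{ba'}\big).
\]
Consequently
\begin{equation}\label{deriv}
|\partial_\theta\mathbb E\,\Phi(M_\theta)|\le C2^\ell\,\mathbb E\,\frac1q\sum_{a\in\mathcal I}\sum_b\Av_\nu\frac{|p^\nu_{aa}||p^{\nu'}_{bb}|+(p^\nu_{ab})^2}{1+2^\ell|\mu_a-\mu_b|}.
\end{equation}
The quantity inside the expectation is always at most $D^C$, so we may work on the event of Corollary \ref{cor:law}. There $|\mathcal I|\le Cq$, and item 4 of that corollary says
\begin{equation}\label{que}
\sum_{|\mu_a|,|\mu_b|\le\eta}(p^\nu_{ab})^2\prec q^{1/2}.
\end{equation}

We start with the first term in \eqref{deriv}. Item 2 of Corollary \ref{cor:law}, at scale $\theta_*$, gives
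\[
\sum_b\frac{|p^{\nu'}_{bb}|}{1+2^\ell|\mu_a-\mu_b|}\le Cq^{1/10}\max_\sigma\Tr\Pi_\sigma|G(\mu_a+\ii\theta_*)|\prec q^{1/10}.
\]
By \eqref{que} and Cauchy--Schwarz, $q^{-1}\sum_{a\in\mathcal I}|p^\nu_{aa}|\prec q^{-1/4}$. So the first term contributes $\prec q^{-3/20}$.

In the second term, the indices with $|\mu_b|\le\eta$ contribute $\prec q^{-1/2}$, by \eqref{que}. For the other indices $|\mu_a-\mu_b|\ge c|\mu_b-\ii\eta|$. For each $a\in\mathcal I$ their contribution is at most
\[
C\sum_\nu\langle\phi_a,\Pi_\nu|G(\ii\eta)|\Pi_\nu\phi_a\rangle\le C\max_\nu\|\Pi_\nu|G(\ii\eta)|\Pi_\nu\|\prec q^{-1}.
\]
Thus \eqref{deriv} is $\prec2^\ell q^{-3/20}$. Integrating over $\theta\in[0,\theta_*]$ proves the lemma.
\end{proof}

\subsection{End of the proof}

W.h.p., $M$ has $O(2^\ell)$ eigenvalues in $[-1,1]$, by item 1 of Corollary \ref{cor:law}. Item 1 of Proposition \ref{prop:red} then gives
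\[
|\Phi(\hat H)-\Phi(M)|\le C4^\ell D^{-1/25}=o(1).
\]
Together with \eqref{divisible} and Lemma \ref{lem:comp}, this shows that $\mathbb E\,\Phi(\hat H)\to\Phi_\infty$, uniformly in bath levels and fields that satisfy \eqref{rigid} and \eqref{sep}. The same limit therefore holds when we average over them as well.

It remains to remove the average over $u$. The scalar part $D^{-1}\Tr H_B$ of the bath is Gaussian with standard deviation $\sqrt2\Lambda/D\asymp\sss$, and it is independent of the traceless part. The laws of $\hat H-u$ and $\hat H$ thus differ by $O(|u|)=O(\eta)=o(1)$ in total variation. Hence
\[
\mathbb E\exp\big(-\Tr\varphi(2^\ell\hat H)\big)\to\Phi_\infty
\]
for every smooth, compactly supported $\varphi\ge0$. This is the claimed convergence. \qed

\appendix

\section{Proof of Lemma \ref{lem:haar}}\label{app:haar}

For a fixed unit vector $v$, the vector $Ov$ is uniform on the sphere. Since $\Tr X_B=0$ and $\|X_B\|=1$, concentration on the sphere \cite{Ver} gives
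\begin{equation}\label{levy}
\mathbb P(|\langle v,\tilde Xv\rangle|>t)\le2e^{-cDt^2}.
\end{equation}

\textbf{Item 1.} Let $I,I'$ be intervals of indices of size at most $r$, with $r\ge L$. A $\frac14$-net of the unit sphere of $\mathbb R^{I\cup I'}$ has at most $9^{2r}$ points. By \eqref{levy}, w.h.p.\ $\|\tilde X_{II'}\|\le C(r/D)^{1/2}$ for all such $I,I',r$.

Split the bath levels into the shells $2^ky\le y+|e_a-E|<2^{k+1}y$, and likewise for $E'$. At most $C\log D$ shells are nonempty, and the $k$-th is contained in an interval of at most $CL2^kyD/\Lambda$ indices. The pair of shells $(k,k')$ thus contributes at most
\[
C\,2^{-(k+k')/2}y^{-1}\big(L2^{\max(k,k')}y/\Lambda\big)^{1/2}=C\,2^{-\min(k,k')/2}\big(L/(\Lambda y)\big)^{1/2}.
\]
Summing over $k$ and $k'$ proves the claim.

\textbf{Item 2.} For a fixed unit vector $v$, write $\tilde Xv=\xi v+(1-\xi^2)^{1/2}v'$ with $v'\perp v$. By invariance, $v'$ is uniform on the unit sphere of $v^\perp$. By \eqref{levy} and the Hanson--Wright inequality, w.h.p.
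\[
|\xi|\le\frac{L^{1/4}}{\sqrt D},\qquad|\langle v',fv\rangle|\le\frac{L^{1/4}\|f\|}{\sqrt D},\qquad\Big|\langle v',fv'\rangle-\frac{\Tr f}D\Big|\le\frac{L^{1/2}\|f\|_\HS}D .
\]
Hence $\langle v,\tilde Xf\tilde Xv\rangle=D^{-1}\Tr f+O(L^{1/2}\|f\|_\HS/D)$. The claim follows by polarization.

\textbf{Item 3.} Let $O_I,O_{I'}$ be the corresponding columns of $O$. We can realize
\[
O_I=Y'(Y'^TY')^{-1/2},\qquad Y'=(1-O_{I'}O_{I'}^T)Y,
\]
where $Y$ has independent $N(0,1/D)$ entries and is independent of $O_{I'}$. The columns of $X_BO_{I'}$ are orthonormal, so $\Xi:=Y^TX_BO_{I'}$ has independent $N(0,1/D)$ entries. Moreover
\[
\tilde X_{II'}=(Y'^TY')^{-1/2}\big(\Xi-Y^TO_{I'}\tilde X_{I'I'}\big).
\]
W.h.p., the entries of $\Xi$, $Y^TO_{I'}$, $\tilde X_{I'I'}$ and $Y'^TY'-1$ are all $O(L^{1/4}D^{-1/2})$. Their norms are therefore $O(L^{1/4}D^{-3/10})$, and the claim follows. \qed

\section{Proof of Lemma \ref{lem:mart}}\label{app:mart}

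By Hermitian dilation we may assume that the $B_k$ are Hermitian, of size at most $2D$, with $\|\sum_kB_k^2\|\le b$. The second derivative of $\Tr e^{\lambda Y}$ in a Hermitian direction $B$ is
\[
\lambda^2\int_0^1\Tr\big(e^{s\lambda Y}Be^{(1-s)\lambda Y}B\big)\,ds\le\lambda^2\Tr\big(e^{\lambda Y}B^2\big),
\]
as one sees in an eigenbasis of $Y$. It\^o's formula and Gronwall's inequality give
\[
\mathbb E\Tr e^{\lambda Y_t}\le2D\exp\Big(\frac{\lambda^2}2\int_0^tb\Big)
\]
for all real $\lambda$. By Markov's inequality, the bound of the lemma fails with probability at most $4De^{-L^{1/2}/2}$. \qed

\end{document}
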